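\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\ez}{\boldsymbol e_z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\oT}{\overline{T_k}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

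\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Stochastic compressible FSI in one limit]{Existence of weak martingale solutions to a stochastic compressible fluid-structure interaction problem by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional isentropic viscous fluid with adiabatic constant $\gamma>3/2$, coupled by the no-slip condition to a viscoelastic plate, with multiplicative noise acting on both. Kuan and Tawri proved that this system has a weak martingale solution up to an almost surely positive stopping time. We give a short proof of their theorem that uses one layer of approximation instead of four. The inertia of the fluid is restricted to finitely many Fourier modes, while the continuity equation and the pressure are left unchanged, so no artificial viscosity, artificial pressure or time splitting is needed. One elementary kernel estimate gives both the equi-integrability of the pressure and the effective viscous flux identity. The pressure is never estimated at the moving boundary, and the random test functions of the weak formulation enter only after the limit has been taken.
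\end{abstract}
\maketitle

\section{Introduction}

This article concerns a stochastic fluid-structure interaction (FSI) problem in which a compressible viscous fluid fills a periodic channel under a viscoelastic plate. Both are randomly forced, so the fluid domain is a random unknown. Kuan and Tawri \cite[Theorem 3.1]{KT} proved that for $\gamma>3/2$ and finite-energy data there is a weak martingale solution up to a positive stopping time. We give {\bf a proof of this theorem, under the same hypotheses, with one approximation parameter and one limit passage}.

The proof in \cite{KT} removes in turn a time splitting, a Galerkin truncation, an artificial viscosity and an artificial pressure, with a stochastic compactness argument at each stage. The last stage also removes a penalty and an exterior viscosity. It needs a rate for the mass that leaks through the plate, three pressure estimates, fractional time regularity of the plate velocity, an extension theorem for H\"older domains, and adapted test functions fitted to each approximate interface. Four observations let us dispense with this apparatus.

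The first concerns the scheme. Compactness of the density comes from testing the momentum equation with fields like $\nabla\Delta^{-1}b(\rho)$. These do not lie in a Galerkin space, which is why the Galerkin limit is normally taken first, with the help of artificial diffusion and pressure. Instead, {\bf we truncate the inertia and keep all test functions}. With $S_n$ the Fej\'er mean on a torus, our approximation of the fluid equations is, apart from the noise and the coupling,
\begin{gather*}
\partial_t\rho+\dv(\rho\bu)=0,\\
S_n\big[\rho\,(\partial_t+\bu\cdot\nabla)S_n\bu\big]-\mu\Delta\bu-\lambda\nabla\dv\bu+\nabla\rho^\gamma=0 .
\end{gather*}
The high modes of $\bu$ are then an explicit function of $\rho$, and the low modes solve a finite-dimensional equation. The system keeps its energy balance and is solved globally by Picard iteration (Section \ref{sec:scheme}).

The second concerns the density. We replace $\nabla\Delta^{-1}$ by convolution with its kernel cut off at distance $\ep$. The resulting test function is a compactly supported gradient, and H\"older's inequality shows that the inertia and the noise act on it as $O(\ep^\kappa)$ for some $\kappa>0$. {\bf This one estimate gives both the pressure bound and the effective viscous flux identity} (Section \ref{sec:pressure}). It needs neither the div-curl lemma nor an It\^o formula for the limit equation.

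The third concerns the moving boundary. Near the plate we use only test functions of the form $\psi(x')\ez$, where $x'$ is the horizontal variable. They are divergence free, so {\bf the pressure near the plate never appears}. Some of them are admissible for every position of the plate, and these give the compactness of the plate velocity. Moreover, we penalize on a layer of fixed width outside the fluid, so in the limit the exterior mass is exactly conserved, and hence zero.

The last concerns adaptedness. After one application of the Skorohod theorem we argue outcome by outcome, treating the integrated noise as a given continuous path. The limit equation then holds for test functions that depend on the outcome in any way. {\bf Adaptedness of the test functions is used only at the end}, to write one term as an It\^o integral (Section \ref{sec:test}).

We quote no result on compressible flow or on fluid-structure interaction. In particular, the strong convergence of the density is proved in full. The general tools that we do quote are stated in Appendix A.

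\section{The stochastic FSI model}

Let $\Gamma=\R^2/\mathbb Z^2$ and write $x=(x',z)\in\Gamma\times\R$. If $\eta(t,x')$ is the vertical displacement of the plate, then the fluid domain, its top and its bottom are
\[
\sO_\eta(t)=\{0<z<1+\eta(t,x')\},\qquad \Gamma_\eta(t)=\{z=1+\eta(t,x')\},\qquad \Gamma_b=\{z=0\}.
\]

\medskip
\noindent\textbf{Description of the fluid and the structure.} Let $\gamma>3/2$ and $\mu,\lambda,\alpha>0$. Put $\nu=\mu+\lambda$ and $\bS A=\mu A+\lambda(\operatorname{tr}A)I$ for a matrix $A$. The density $\rho$, the fluid velocity $\bu$ and the plate velocity $v=\partial_t\eta$ satisfy
\begin{equation}\label{model}
\begin{aligned}
\partial_t\rho+\dv(\rho\bu)&=0&&\text{in }\sO_\eta(t),\\
d(\rho\bu)+\big[\dv(\rho\bu\otimes\bu-\bS\nabla\bu)+\nabla\rho^\gamma\big]dt&=\textstyle\sum_kf_k(\rho,\rho\bu)\,d\beta^1_k&&\text{in }\sO_\eta(t),\\
dv+\big[\Delta^2\eta-\Delta\eta-\alpha\Delta v-F_{\rm fl}\big]dt&=\textstyle\sum_kg_k(\eta,v)\,d\beta^2_k&&\text{on }\Gamma .
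\end{aligned}
\end{equation}
The viscous and elastic operators are those of the weak formulation in \cite[Definition 3.1]{KT}, where $\alpha=1$. We write
\[
\ell(\eta,v;\psi)=\int_\Gamma\big(\Delta\eta\,\Delta\psi+\nabla\eta\cdot\nabla\psi+\alpha\nabla v\cdot\nabla\psi\big).
\]

\medskip
\noindent\textbf{Description of the coupling conditions.} The kinematic and dynamic conditions are
\begin{equation}\label{coupling}
\bu|_{\Gamma_\eta}=v\ez,\qquad \bu|_{\Gamma_b}=0,\qquad F_{\rm fl}=-\ez\cdot(\bS\nabla\bu-\rho^\gamma I)|_{\Gamma_\eta}(-\nabla\eta,1).
\end{equation}
Traces are taken along vertical lines. An $H^1$ function is absolutely continuous on almost all of them.

\medskip
\noindent\textbf{Description of the stochastic forcing.} The $\beta^i_k$, for $i=1,2$ and $k\ge1$, are independent Brownian motions. They are the coordinates of a pair $W=(W^1,W^2)$ of cylindrical Wiener processes. The coefficients $f_k(\rho,\bmm,x)\in\R^3$ and $g_k(\eta,v,x')\in\R$ are $C^1$, and there are constants $c_k$ with $\sum_kc_k^2<\infty$ such that
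\begin{equation}\label{noise}
|f_k|\le c_k(\rho+|\bmm|),\quad |\nabla_{\rho,\bmm}f_k|\le c_k,\qquad |g_k|\le c_k(|\eta|+|v|),\quad|\nabla_{\eta,v}g_k|\le c_k .
\end{equation}
We suppress the spatial argument.

\subsection{Literature review}

The theory of weak solutions for isentropic flow is due to Lions \cite{L2} and, for $\gamma>3/2$, to Feireisl, Novotn\'y and Petzeltov\'a \cite{F01,FNP}. Their layered approximation was carried over to multiplicative noise in \cite{BH,Smith,BFH} and to elastic shells and plates in \cite{BS,TW,MMNRT}. The work \cite{KT} joins these two lines, and we know of no other proof of its theorem. Chen and Gao \cite{CG} recently treated a related model, with transport noise and Navier slip, by a scheme of the same kind with five parameters.

The construction closest to ours is that of Chaudhuri, Mucha and Zatorska \cite{CMZ} for the deterministic equations on a torus. They also avoid artificial diffusion, regularize the inertia, and bound the approximate density through the effective viscous flux. Their scheme has five parameters and an artificial pressure, and it requires $\gamma\ge9/5$. Karper's numerical method \cite{Karper} converges in one limit when $\gamma>3$. Splitting the velocity into a regular part and a multiple of $\nabla\Delta^{-1}\rho^\gamma$ goes back to Hoff \cite{Hoff}. Lemma \ref{lem:transport} is a version of the well-posedness of the semi-stationary model in \cite[Chapter 8]{L2}, proved with a logarithmic estimate as in \cite{BKM}.

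Several other ideas below are borrowed. Quantitative small-scale forms of the effective viscous flux identity appear in the work of Bresch and Jabin \cite{BJ}. Sections \ref{sec:renorm} and \ref{sec:strong} reproduce Feireisl's oscillation defect argument \cite{F01}, with a truncation that makes the formulas explicit. That local pressure estimates can suffice on rough domains is known from \cite{FNP2}. Penalization for compressible flow in moving domains, and the propagation of the exterior vacuum, come from \cite{FNS,FKNNS}, and are used in \cite{MMNRT,KT}. Extending velocities and test functions vertically above a plate is a device of \cite{CDEG}, also used in \cite{KT}. The use of the relative kinetic energy in Proposition \ref{prop:momentum} follows \cite{BFH,KT}.

\section{Weak martingale solutions and the main result}

Fix $T>0$. For a pair $(\bq,\psi)$ of test functions, set
\[
\sA(\bq,\psi)=\int_{\sO_\eta}\big[(\rho\bu\otimes\bu-\bS\nabla\bu):\nabla\bq+\rho^\gamma\dv\bq\big]-\ell(\eta,v;\psi).
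\]

\begin{definition}[Weak martingale solution]\label{def}
A tuple $(\mathscr S,\rho,\bu,\eta,\tau)$ is a weak martingale solution of \eqref{model}--\eqref{coupling} with data $(\rho_0,\bp_0,\eta_0,v_0)$ if the following hold, with $v=\partial_t\eta$.
\begin{enumerate}
\item $\mathscr S=(\Omega,\sF,(\sF_t)_{t\ge0},\bP,W^1,W^2)$ is a filtered probability space satisfying the usual conditions, with two independent cylindrical $(\sF_t)$-Wiener processes.
\item $\eta\in L^2\big(\Omega;L^\infty(0,T;H^2(\Gamma))\cap W^{1,\infty}(0,T;L^2(\Gamma))\cap H^1(0,T;H^1(\Gamma))\big)$ and $\eta(0)=\eta_0$.
\item Almost surely, $\bu\in L^2(0,T;H^1(\sO_\eta))$, $0\le\rho\in L^\infty(0,T;L^\gamma(\sO_\eta))$ and $\rho|\bu|^2\in L^\infty(0,T;L^1(\sO_\eta))$.
\item $\tau$ is an almost surely positive stopping time.
\item $\rho,\bu,\eta,v$ are progressively measurable.
\item Almost surely, for almost every $t<\tau$,
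\begin{multline}\label{renorm}
\int_{\sO_\eta(t)}b(\rho(t))\phi(t)-\int_{\sO_{\eta_0}}b(\rho_0)\phi(0)\\
=\int_0^t\!\!\int_{\sO_\eta}\Big[b(\rho)(\partial_t\phi+\bu\cdot\nabla\phi)+\big(b(\rho)-\rho b'(\rho)\big)\phi\dv\bu\Big].
\end{multline}
Here $\phi$ is any smooth function, and $b\in C([0,\infty))\cap C^1((0,\infty))$ is any function for which $b(s)$ and $sb'(s)$ are bounded. We set $sb'(s)=0$ at $s=0$.
\item Let $(\bq,\psi)$ be an adapted process with $C^1$ paths in $C^\infty(\Gamma\times\R)^3\times C^\infty(\Gamma)$, such that $\bq|_{\Gamma_\eta}=\psi\ez$ and $\bq|_{\Gamma_b}=0$ for $t<\tau$. Then almost surely, for almost every $t<\tau$,
\begin{equation}\label{weak}
\begin{split}
\int_{\sO_\eta(t)}(\rho\bu\cdot\bq)(t)&+\int_\Gamma (v\psi)(t)=\int_{\sO_{\eta_0}}\bp_0\cdot\bq(0)+\int_\Gamma v_0\psi(0)\\
&+\int_0^t\Big[\int_{\sO_\eta}\rho\bu\cdot\partial_t\bq+\int_\Gamma v\,\partial_t\psi+\sA(\bq,\psi)\Big]\\
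&+\sum_k\int_0^t\!\!\int_{\sO_\eta}f_k(\rho,\rho\bu)\cdot\bq\,d\beta_k^1+\sum_k\int_0^t\!\!\int_\Gamma g_k(\eta,v)\psi\,d\beta^2_k .
\end{split}
\end{equation}
\item Almost surely, $\bu|_{\Gamma_\eta}=v\ez$ and $\bu|_{\Gamma_b}=0$ for almost every $t<\tau$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $\gamma>3/2$ and assume \eqref{noise}. Let $\eta_0\in H^2(\Gamma)$ satisfy $\min_\Gamma(1+\eta_0)>0$, and let $v_0\in L^2(\Gamma)$ and $0\le\rho_0\in L^\gamma(\sO_{\eta_0})$. Let $\bp_0$ vanish where $\rho_0$ does, with $|\bp_0|^2/\rho_0\in L^1(\sO_{\eta_0})$. Choose any constants $h_\pm$ with $0<h_-<1+\eta_0<h_+$ on $\Gamma$. Then there is a weak martingale solution with these data and with
\begin{equation}\label{tau}
\tau=T\wedge\inf\big\{t\ge0:\ 1+\eta(t,x')\notin(h_-,h_+)\text{ for some }x'\in\Gamma\big\}.
\end{equation}
\end{theorem}

\begin{remark}
Definition \ref{def} is \cite[Definition 3.1]{KT} with two points made precise. First, \eqref{renorm} is written with its standard initial and final terms; the initial term printed in \cite{KT} has $\rho_0b(\rho_0)$ in place of $b(\rho_0)$. Our class of $b$ contains all $C^1$ functions that are constant for large arguments. Second, test functions vanish on the rigid bottom, as they do in the approximate problems of \cite{KT}. We do not need them to be bounded on $\Omega$.

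The solution in \cite{KT} is stopped when $\min(1+\eta)$ becomes small or $\|\eta\|_{H^s}$, $s\in(3/2,2)$, becomes large. Since $H^s(\Gamma)\subset C(\Gamma)$, for suitable $h_\pm$ the rule \eqref{tau} stops no earlier.
\end{remark}

\section{The approximation scheme}\label{sec:scheme}

\subsection{Extension to a periodic box}

We work on the torus $\sB=\Gamma\times\big(\R/(h_++6)\mathbb Z\big)$, with $z\in[-3,h_++3)$. Spatial integrals with no indicated domain, and the $L^s$ norms $\|\cdot\|_s$, are over $\sB$. For $\eta\in C(\Gamma)$ let $h[\eta]=\max\{h_-,\min\{1+\eta,h_+\}\}$. We define the \emph{exterior} and the \emph{walls} by
\[
\sV[\eta]=\{z\le0\}\cup\{z\ge h[\eta]\},\qquad \sW[\eta]=\{-1\le z\le0\}\cup\{h[\eta]\le z\le h_++1\}.
\]
Their indicator functions are Lipschitz maps from $C(\Gamma)$ to $L^1(\sB)$.

Fix $\zeta\in C_c^\infty((0,h_++3))$ with $\zeta=1$ on $[h_-/2,h_++2]$, and extend functions on $\Gamma$ by
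\[
E\psi=\zeta(z)\,\psi(x')\,\ez .
\]
For every $\eta$, the field $E\psi$ equals $0$ near the lower wall and $\psi\ez$ near the upper wall. Hence
\begin{equation}\label{divfree}
\dv E\psi=0\quad\text{near }\sW[\eta].
\end{equation}

Extend $\rho_0$ and $\bp_0$ by zero, and choose smooth $\rho_{0,n}>0$ with $\rho_{0,n}\to\rho_0$ in $L^\gamma(\sB)$. Let $\bp_{0,n}=\sqrt{\rho_{0,n}/\rho_0}\,\bp_0$, understood as zero where $\rho_0=0$. Then $\bp_{0,n}\to\bp_0$ in $L^1$, and $\int|\bp_{0,n}|^2/\rho_{0,n}=\int|\bp_0|^2/\rho_0$.

\subsection{Description of the approximate system}

Let $X_n$ and $Y_n$ be the spaces of real trigonometric polynomials on $\sB$ and on $\Gamma$ of degree less than $n$ in each variable. Elements of $X_n$ may be scalars, vectors or matrices. Let $P_n$ be the orthogonal projection onto $X_n$.

Let $S_n$ be the Fej\'er mean on $\sB$, that is, the Fourier multiplier $\prod_{j=1}^3(1-|k_j|/n)^+$. It is self-adjoint, invertible on $X_n$, and zero on $X_n^\perp$. Its kernel $F_n$ is nonnegative and has integral one, and
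\begin{equation}\label{fejer}
\|S_n\bq-\bq\|_2\le\frac Cn\|\nabla\bq\|_2,\qquad \lim_{n\to\infty}\int_{|y|>d}F_n(y)\,dy=0\quad\text{for all }d>0 .
\end{equation}

The unknowns are $\rho>0$ and $\bu$ on $\sB$, and $\eta,v\in Y_n$. We set
\begin{gather*}
\bw=S_n\bu,\qquad\bmm=\rho\bw,\qquad D_n(\bq,\psi)=\nabla\bq-S_n\big(\one_{\sV[\eta]}\nabla E\psi\big),\\
M_n(t)=\sum_{k\le n}\Big(\int_0^tf_k(\rho,\bmm)\,d\beta^1_k,\ \int_0^tg_k(\eta,v)\,d\beta_k^2\Big),
\end{gather*}
and
\begin{equation}\label{An}
\begin{split}
\sA_n(\bq,\psi)={}&\int\Big[\bmm\cdot(\bu\cdot\nabla)S_n\bq+\rho^\gamma\dv\bq-\bS D_n(\bu,v):D_n(\bq,\psi)\Big]\\
&-n\int_{\sW[\eta]}(\bw-Ev)\cdot(S_n\bq-E\psi)-\ell(\eta,v;\psi).
\end{split}
\end{equation}
Let $\sH^s=H^s(\sB)^3\times H^s(\Gamma)$, and let $\langle\cdot,\cdot\rangle$ be the duality that extends the inner product of $\sH^0$. The \textbf{approximate system} is
\begin{gather}
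\partial_t\rho+\dv(\rho\bu)=0,\qquad\partial_t\eta=v,\label{contn}\\
\Big[\big\langle(\bmm,v)-M_n,(S_n\bq,\psi)\big\rangle\Big]_0^t=\int_0^t\sA_n(\bq,\psi)\qquad\text{for all }(\bq,\psi)\in H^1(\sB)^3\times Y_n .\label{momn}
\end{gather}
Initially, $\rho=\rho_{0,n}$ and $P_n\bmm=P_n\bp_{0,n}$, and $\eta,v$ are the projections of $\eta_0,v_0$ onto $Y_n$. The penalty in \eqref{An} enforces the kinematic conditions. The correction in $D_n$ removes the exterior viscous stress in the limit, and lets us keep the viscosities constant.

If $\bq\perp X_n$, then $\sA_n(\bq,0)=\int(\rho^\gamma\dv\bq-\bS\nabla\bu:\nabla\bq)$ and the left side of \eqref{momn} vanishes. For a gradient $\nabla\Phi$, integration by parts gives
\begin{equation}\label{gradient}
\int\bS\nabla^2\Phi:\nabla\bq=\int\bS\nabla\bq:\nabla^2\Phi=\nu\int\Delta\Phi\,\dv\bq .
\end{equation}
Thus the part of \eqref{momn} with $\bq\perp X_n$ and $\psi=0$ says exactly that
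\begin{equation}\label{uformula}
\bu=S_n^{-1}\bw+\nu^{-1}\nabla\Delta^{-1}(I-P_n)\rho^\gamma .
\end{equation}

\subsection{Solving the continuity equation}

In this subsection $n$ is fixed, and constants may depend on $n$ and $T$.

\begin{lemma}\label{lem:transport}
For each $\bw\in C([0,T];X_n)$, the continuity equation with velocity \eqref{uformula} and datum $\rho_{0,n}$ has a unique positive Lipschitz solution on $[0,T]\times\sB$. Moreover:
\begin{enumerate}
\item $\|\log\rho(t)\|_\infty$ is bounded in terms of $\int_0^t\|\bw\|_2$.
\item For $\bw$ in a bounded set, $\nabla\rho$ and $\nabla\bu$ are uniformly bounded, and two solutions satisfy
\[
\|(\rho_1-\rho_2)(t)\|_\infty+\|(\bu_1-\bu_2)(t)\|_\infty\le C\sup_{s\le t}\|(\bw_1-\bw_2)(s)\|_2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\log\rho$ and write $\bu[\sigma]$ for the right side of \eqref{uformula}. The equation becomes
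\begin{equation}\label{sigma}
\partial_t\sigma+\bu[\sigma]\cdot\nabla\sigma=-\dv\bu[\sigma]=-\dv S_n^{-1}\bw+\nu^{-1}P_n\rho^\gamma-\nu^{-1}\rho^\gamma .
\end{equation}
The kernel of $\nabla\Delta^{-1}$ is $O(|y|^{-2})$, and its gradient is $O(|y|^{-3})$. Suppose that $\sigma$ and $\bw$ stay in bounded subsets of $L^\infty$. Then $\bu[\sigma]$ and $\dv\bu[\sigma]$ are Lipschitz functions of $(\sigma,\bw)$ in the sup norm. With $\Lambda=e+\|\nabla\sigma\|_\infty$, we also have
\begin{equation}\label{log}
\|\nabla\dv\bu[\sigma]\|_\infty\le C\Lambda,\qquad\|\nabla\bu[\sigma]\|_\infty\le C\log\Lambda .
\end{equation}
For the last bound, cut the kernel smoothly at $|y|\sim1/\Lambda$. Let the derivative fall on $\rho^\gamma$ in the inner part, and on the kernel in the outer part.

\medskip
\noindent\textbf{Local existence.} Take a datum at time $t_0$ with $W^{1,\infty}$ norm less than $R/2$. The continuous functions $\sigma$ on $[t_0,t_0+\delta]\times\sB$ with $\sup_t\|\sigma(t)\|_{W^{1,\infty}}\le R$ form a complete metric space in the sup norm. Given such a $\sigma$, let $\bu=\bu[\sigma]$ and solve $\partial_t\tilde\sigma+\bu\cdot\nabla\tilde\sigma=-\dv\bu$ by characteristics. Then
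\begin{align}
\|\nabla\tilde\sigma(t)\|_\infty&\le\|\nabla\tilde\sigma(t_0)\|_\infty+\int_{t_0}^t\big(\|\nabla\bu\|_\infty\|\nabla\tilde\sigma\|_\infty+\|\nabla\dv\bu\|_\infty\big),\label{tr1}\\
\|(\tilde\sigma_1-\tilde\sigma_2)(t)\|_\infty&\le\int_{t_0}^t\big(\|\bu_1-\bu_2\|_\infty\|\nabla\tilde\sigma_2\|_\infty+\|\dv(\bu_1-\bu_2)\|_\infty\big).\label{tr2}
\end{align}
So $\sigma\mapsto\tilde\sigma$ is a contraction of this space if $\delta$ is small in terms of $R$ and $\sup_t\|\bw\|_2$.

\medskip
\noindent\textbf{Global bounds.} A solution satisfies
\[
\frac1{\gamma-1}\frac d{dt}\int\rho^\gamma=-\int\rho^\gamma\dv S_n^{-1}\bw-\frac1\nu\|(I-P_n)\rho^\gamma\|_2^2\le C\|\bw\|_2\int\rho^\gamma .
\]
This bounds $\|P_n\rho^\gamma\|_\infty\le C\int\rho^\gamma$ in terms of $\int_0^t\|\bw\|_2$. The last term of \eqref{sigma} is negative, so integration along characteristics bounds $\sigma$ from above. That term is therefore bounded, and we get a bound from below as well. This proves (1).

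By \eqref{log} and \eqref{tr1}, $\Lambda(t)\le\Lambda(0)+C\int_0^t\Lambda\log\Lambda$. Hence $\Lambda$ stays bounded and the solution is global. Uniqueness and (2) follow from \eqref{tr2} and Gronwall's lemma.
\end{proof}

\subsection{Solving the coupled system}

Define
\begin{align*}
\sE_n&=1+\int\Big(\frac12\rho|\bw|^2+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\int_\Gamma\big(v^2+\eta^2+|\nabla\eta|^2+|\Delta\eta|^2\big),\\
\sD_n&=\|\bu\|^2_{H^1(\sB)}+\|v\|_{H^1(\Gamma)}^2+n\int_{\sW[\eta]}|\bw-Ev|^2,\qquad Z_n=\sup_{[0,T]}\sE_n+\int_0^T\sD_n .
\end{align*}
From now on, constants do not depend on $n$. Mass is conserved, so \eqref{noise} gives
\begin{equation}\label{noisebound}
\sum_k\Big(\int\frac{|f_k(\rho,\bmm)|^2}\rho+\|f_k(\rho,\bmm)\|_1^2+\|g_k(\eta,v)\|^2_{L^2(\Gamma)}\Big)\le C\sE_n .
\end{equation}

\begin{proposition}\label{prop:approx}
The system \eqref{contn}--\eqref{momn} has a unique adapted solution on $[0,T]$ with $(\bw,\eta,v)$ continuous and $(\rho,\bu)$ given by Lemma \ref{lem:transport}. It is a measurable function of $W$, and $\bE Z_n^p\le C_p$ for all $p<\infty$.
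\end{proposition}

\begin{proof}
\textbf{Local solution.} It remains to satisfy \eqref{momn} for $\bq\in X_n$. By the continuity equation, this amounts to
\begin{equation}\label{sde}
\int\rho\,d\bw\cdot S_n\bq+\int_\Gamma dv\,\psi=\Big[\sA_n(\bq,\psi)-\int\rho\bu\cdot\nabla(\bw\cdot S_n\bq)\Big]dt+\langle dM_n,(S_n\bq,\psi)\rangle .
\end{equation}
The map $\boldsymbol a\mapsto P_n(\rho\boldsymbol a)$ is invertible on $X_n$, and its inverse has norm at most $1/\min\rho$. So \eqref{sde} and $d\eta=v\,dt$ form a finite-dimensional It\^o equation for $(\bw,\eta,v)$.

By Lemma \ref{lem:transport} and \eqref{noise}, its coefficients are nonanticipating functionals of the path, and they are bounded and Lipschitz on bounded sets. Compose them with the pointwise retraction onto a ball of radius $R$, and apply (A1) of Appendix A. This gives a unique solution up to the exit time from that ball, for every large $R$.

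\medskip
\noindent\textbf{Energy estimate.} If $\boldsymbol a\in X_n$ and $P_n(\rho\boldsymbol a)=P_nf$, then $\int\rho|\boldsymbol a|^2=\int f\cdot\boldsymbol a$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{projection}
\int\rho|\boldsymbol a|^2\le\int|f|^2/\rho .
\end{equation}
In particular, $\sE_n(0)\le C$.

Apply It\^o's formula to $\sE_n$, using \eqref{sde} with $(\bq,\psi)=(\bu,v)$. This is allowed because both sides of \eqref{sde} vanish when $\bq\perp X_n$ and $\psi=0$. The convective terms cancel against $\frac12\int\partial_t\rho\,|\bw|^2$. The pressure term cancels against the derivative of $\int\rho^\gamma/(\gamma-1)$. By \eqref{projection} and \eqref{noisebound}, the It\^o correction is at most $C\sE_n\,dt$. We obtain
\[
d\sE_n+\Big[\mu\|D_n(\bu,v)\|_2^2+\alpha\int_\Gamma|\nabla v|^2+n\int_{\sW[\eta]}|\bw-Ev|^2\Big]dt\le C\sE_n\,dt+\langle dM_n,(\bw,v)\rangle .
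\]
By \eqref{noisebound}, the martingale on the right has quadratic variation at most $C\int_0^t\sE_n^2$.

The bracket controls $\sD_n$ up to $C\sE_n$. Indeed, $\|\nabla\bu\|_2\le\|D_n(\bu,v)\|_2+C\|v\|_{H^1(\Gamma)}$. Also, \eqref{fejer} and Poincar\'e's inequality give $\|\bu\|_2\le C\|\nabla\bu\|_2+C\|\bw\|_{L^2(\{-1<z<0\})}$, and $Ev=0$ on the lower wall.

For $p\ge2$, the Burkholder--Davis--Gundy inequality now yields, for the processes stopped at the exit time,
\[
\bE\Big(\sup_{[0,t]}\sE_n+\int_0^t\sD_n\Big)^p\le C_p+C_p\int_0^t\bE\,\sE_n^p .
\]
Gronwall's lemma gives a bound independent of $R$ and $n$.

\medskip
\noindent\textbf{No explosion.} Let $R\to\infty$. Almost surely, $\sE_n$ and $\int_0^t\|\bw\|_2$ are bounded on the maximal interval of existence. By Lemma \ref{lem:transport}(1), $\rho$ is bounded below there. So $\sE_n$ controls $(\bw,\eta,v)$, and the solution exists on $[0,T]$.
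\end{proof}

\section{Passage to the limit \texorpdfstring{$n\to\infty$}{n to infinity}}

We now attach the index $n$ to the approximate solutions. Put
\[
r=\frac{2\gamma}{\gamma+1}>\frac65,\qquad\kappa=\frac12-\frac3{4\gamma}\in\Big(0,\frac12\Big),\qquad\text{so that}\quad\frac1{r'}=1-\frac1r=\frac16+\frac{2\kappa}3 .
\]
By H\"older's inequality, $\|\bmm_n\|_r\le\|\rho_n\|_\gamma^{1/2}\|\sqrt{\rho_n}\,\bw_n\|_2\le C\sE_n$.

For $k\in\mathbb N$ we use the truncation $T_k(s)=ks/(k+s)$. It is increasing, concave and $1$-Lipschitz on $[0,\infty)$, and
\begin{equation}\label{Tk}
0\le T_k\le k,\qquad0\le s-T_k(s)\le k^{-1/2}s^{3/2},\qquad T_k(s)-sT_k'(s)=T_k(s)^2/k .
\end{equation}

\subsection{Interior test functions}

Let $\chi$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\ep\in\{2^{-j}:j\ge2\}$ define
\[
K_\ep(y)=\chi(|y|/\ep)\,\frac y{4\pi|y|^3}.
\]
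This is the gradient of a radial function supported in $\{|y|\le\ep\}$. Its divergence is the Dirac mass at $0$ minus $J_\ep$, where $J_\ep(y)=-\chi'(|y|/\ep)/(4\pi\ep|y|^2)$ is a smooth nonnegative mollifier. Also, $\|K_\ep\|_s=C_s\ep^{3/s-2}$ for $1\le s<3/2$, and $|\nabla K_\ep(y)|\le C|y|^{-3}$.

Let $\mathscr D$ be the countable set of standard space-time mollifiers that have rational center and radius and are supported in $(0,T)\times\sB$. For $\varphi\in\mathscr D$ and $b\in\{\log(1+\cdot),T_1,T_2,\dots\}$, put
\[
\xi_n=\varphi\,b(\rho_n),\qquad\bq_{n,\ep}=K_\ep*\xi_n,
\]
where the convolution is in space. Then $\bq_{n,\ep}$ is adapted and Lipschitz in $(t,x)$. It is a gradient, and $\dv\bq_{n,\ep}=\xi_n-J_\ep*\xi_n$.

\begin{lemma}\label{lem:kernel}
There are numbers $\delta_n\to0$, and deterministic constants depending on $\varphi$ and $b$ but not on $n$, $\ep$ or $t$, such that for $1<s<\infty$
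\begin{gather}
\|\xi_n\|_s+\|\nabla\bq_{n,\ep}\|_s\le C_s,\qquad\|\bq_{n,\ep}\|_\infty\le C\ep^{1/2},\label{qbound}\\
\|(\partial_t+\bu_n\cdot\nabla)S_n\bq_{n,\ep}\|_{r'}\le C(\ep^\kappa+\delta_n)\big(1+\|\bu_n\|_{H^1}\big).\label{material}
\end{gather}
\end{lemma}

\begin{proof}
We drop the indices on $\rho,\bu,\xi,\bq$. Since $|b(\rho)|+\rho|b'(\rho)|\le C\log(2+\rho)$, conservation of mass bounds both terms in every $L^s$ with $s<\infty$. Now \eqref{qbound} follows from the Calder\'on--Zygmund inequality $\|\nabla\bq\|_s\le C_s\|\dv\bq\|_s$ for gradients, and from $\|\bq\|_\infty\le\|K_\ep\|_{6/5}\|\xi\|_6$.

By \eqref{contn}, $\partial_t\xi+\dv(\xi\bu)=R$, where
\begin{gather*}
R=b(\rho)(\partial_t\varphi+\bu\cdot\nabla\varphi)+\varphi\big(b(\rho)-\rho b'(\rho)\big)\dv\bu,\\
\|R\|_{6/(3+2\kappa)}\le C(1+\|\bu\|_{H^1}).
\end{gather*}
Write $\bu^y(x)=\bu(x)-\bu(x-y)$. Then
\begin{align}
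(\partial_t+\bu\cdot\nabla)\bq&=K_\ep*R+\int\xi(\cdot-y)\,(\bu^y\cdot\nabla)K_\ep(y)\,dy,\label{comm1}\\
(\partial_t+\bu\cdot\nabla)S_n\bq&=S_n(\partial_t+\bu\cdot\nabla)\bq+\int F_n(y)\,(\bu^y\cdot\nabla)\bq(\cdot-y)\,dy .\label{comm2}
\end{align}
In \eqref{comm1} we integrated by parts in $y$. There is no contribution from $y=0$, because $\bu$ is Lipschitz and so $\bu^y=O(|y|)$.

By Young's inequality,
\[
\|K_\ep*R\|_{r'}\le\|K_\ep\|_{3/(2+\kappa)}\|R\|_{6/(3+2\kappa)}\le C\ep^\kappa(1+\|\bu\|_{H^1}).
\]
Interpolating between $\|\bu^y\|_2\le|y|\,\|\nabla\bu\|_2$ and $\|\bu^y\|_6\le C\|\bu\|_{H^1}$ gives $\|\bu^y\|_{6/(1+2\kappa)}\le C|y|^\kappa\|\bu\|_{H^1}$. We combine this with \eqref{qbound} for $s=3/\kappa$, using the Minkowski and H\"older inequalities. The $L^{r'}$ norms of the integrals in \eqref{comm1} and \eqref{comm2} are then at most $C\|\bu\|_{H^1}$ times
\[
\int_{|y|\le\ep}|y|^{\kappa-3}\,dy=C\ep^\kappa\qquad\text{and}\qquad\delta_n:=\int F_n(y)|y|^\kappa\,dy,
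\]
respectively. By \eqref{fejer}, $\delta_n\to0$.
\end{proof}

The noise acts on these test functions through
\[
N_{n,\ep}=\sum_{k\le n}\int_0^T\!\!\int f_k(\rho_n,\bmm_n)\cdot S_n\bq_{n,\ep}\,d\beta_k^1 .
\]
It\^o's isometry, \eqref{noisebound} and \eqref{qbound} give $\bE|N_{n,\ep}|^2\le C\ep$. Since $\kappa<1/2$, summing over dyadic $\ep$ shows that
\begin{equation}\label{Zphi}
Z_n^{\varphi,b}:=\sum_\ep\ep^{-\kappa}|N_{n,\ep}|\qquad\text{satisfies}\qquad\sup_n\bE Z_n^{\varphi,b}<\infty .
\end{equation}

\subsection{Tightness of laws and Skorohod convergence}

Let $\Xi_n=\big(\rho_n,\int_0^\cdot\bu_n,\eta_n,M_n\big)$. Sobolev norms of $\Xi_n$ are taken componentwise, on $\sB$ or on $\Gamma$.

\begin{proposition}\label{prop:skorohod}
Along a subsequence, the approximate solutions can be realized on one probability space, each driven by its own Wiener process $W_n$, so that almost surely:
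\begin{enumerate}
\item $\Xi_n\to\Xi=(\rho,\boldsymbol U,\eta,M)$ in $C([0,T];H^{-3})$;
\item $W_n\to W$, locally uniformly in each coordinate;
\item $Z_n$ and all the $Z_n^{\varphi,b}$ converge to finite limits.
\end{enumerate}
Let $(\sF_t)$ be the usual augmentation of the filtration generated by $(\Xi(\cdot\wedge T),W)$. Then $W$ is a pair of independent cylindrical $(\sF_t)$-Wiener processes.
\end{proposition}

\begin{proof}
We have $\|\partial_t\rho_n\|_{H^{-2}}\le C\|\rho_n\bu_n\|_{6/5}\le C\|\rho_n\|_\gamma\|\bu_n\|_{H^1}$, and $L^1(\sB)\subset H^{-2}(\sB)$. So Proposition \ref{prop:approx}, \eqref{noisebound} and the Burkholder--Davis--Gundy inequality give
\[
\bE\|\Xi_n(t)-\Xi_n(s)\|_{H^{-2}}^4\le C|t-s|^2 .
\]
By (A2) and \eqref{Zphi}, the laws of $(\Xi_n,W,Z_n,(Z_n^{\varphi,b})_{\varphi,b})$ are tight on a countable product of Polish spaces. Skorohod's theorem gives almost surely convergent copies along a subsequence. Each tuple is a measurable function of its Wiener process, so its copy is the tuple associated with the solution driven by $W_n$.

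The increments of $W_n$ after time $t$ are independent of $(\Xi_n,W_n)|_{[0,t]}$. This property passes to the limit, and by continuity of paths it passes to the augmented filtration.
\end{proof}

We now fix an outcome for which (1)--(3) hold. {\bf Constants may depend on this outcome.} Since $Z_n$ is bounded and $L^\gamma$ is compactly embedded in $H^{-1}$, the whole sequence satisfies
\begin{equation}\label{conv}
\begin{aligned}
\rho_n&\to\rho&&\text{in }C_w([0,T];L^\gamma)\text{ and in }C([0,T];H^{-1}),\\
\bu_n,\ \bw_n&\rightharpoonup\bu:=\partial_t\boldsymbol U&&\text{in }L^2(0,T;H^1(\sB)),\\
\eta_n&\to\eta&&\text{uniformly, and weakly-$*$ in }L^\infty(0,T;H^2(\Gamma)),\\
v_n&\rightharpoonup v:=\partial_t\eta&&\text{in }L^2(0,T;H^1(\Gamma)),\text{ and weakly-$*$ in }L^\infty(0,T;L^2(\Gamma)).
\end{aligned}
\end{equation}
By the first two lines, $\rho_n\bu_n$ and $\bmm_n$ converge weakly to $\rho\bu$ in $L^2(0,T;L^{6/5})$. Hence
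\begin{equation}\label{contlimit}
\partial_t\rho+\dv(\rho\bu)=0\quad\text{in }(0,T)\times\sB,\qquad\rho(0)=\rho_0 .
\end{equation}

The processes $\rho$ and $\eta$ are continuous and adapted. The processes $\bu$ and $v$ have predictable versions, namely the limits of backward difference quotients of $\boldsymbol U$ and $\eta$. Define $\tau$ by \eqref{tau}. It is a stopping time, and it is positive because $\eta$ is continuous on $[0,T]\times\Gamma$ with $\eta(0)=\eta_0$. For $t\le\tau$ we have $\sV[\eta(t)]=\sB\setminus\sO_\eta(t)$. We will use the open sets $Q^f\subset Q^\circ\subset Q$ given by
\[
Q=(0,\tau)\times\sB,\qquad Q^\circ=\{(t,x)\in Q:x\notin\sW[\eta(t)]\},\qquad Q^f=\{(t,x)\in Q:x\in\sO_\eta(t)\}.
\]

\subsection{Vanishing of the density outside the moving domain}

\begin{proposition}\label{prop:vacuum}
We have $\bu=Ev$ almost everywhere on the walls, so Definition \ref{def}(8) holds. For every $t\le\tau$, $\rho(t)=0$ on $\sV[\eta(t)]$, and $\rho_n(t)\to0$ in $L^1(\sV[\eta(t)])$.
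\end{proposition}

\begin{proof}
The functions $\one_{\sW[\eta_n]}(\bw_n-Ev_n)$ are $O(n^{-1/2})$ in $L^2(Q)$, and they converge weakly to $\one_{\sW[\eta]}(\bu-Ev)$. This proves the first claim.

Next, let
\[
\vartheta=\min\big\{1,\ (z-1-\eta)^++(-z)^+\big\}.
\]
This function is continuous on $[0,\tau]\times\sB$. It vanishes on $\sO_\eta$, is positive almost everywhere on $\sV[\eta]$, and is locally constant off the walls. Since $\bu=v\ez$ on the upper wall and $\bu=0$ on the lower wall,
\begin{equation}\label{transported}
\partial_t\vartheta+\bu\cdot\nabla\vartheta=0\quad\text{a.e. in }Q .
\end{equation}
The first derivatives of $\vartheta$ lie in $L^2(0,\tau;L^6)$, while $\rho$ and $\rho\bu$ lie in $L^2(0,\tau;L^{6/5})$. By mollification in space, $\vartheta$ is therefore a valid test function in \eqref{contlimit}. This gives $\int\rho(t)\vartheta(t)=\int\rho_0\vartheta(0)=0$. The last claim follows because $0\le\rho_n(t)\rightharpoonup\rho(t)$.
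\end{proof}

\subsection{Weak convergence of the pressure}\label{sec:pressure}

Let $G_n=\rho_n^\gamma-\nu\dv\bu_n$ be the effective viscous flux.

\begin{lemma}\label{lem:flux}
Let $\varphi$ and $b$ be as in Lemma \ref{lem:kernel}. There is a constant $C$ such that, for all small dyadic $\ep$,
\[
\limsup_{n\to\infty}\Big|\iint_QG_n\,(\xi_n-J_\ep*\xi_n)\Big|\le
\begin{cases}
C&\text{if }\supp\varphi\subset Q^\circ,\\
C\ep^\kappa&\text{if }\supp\varphi\subset Q^f .
\end{cases}
\]
\end{lemma}

\begin{proof}
Test \eqref{momn} with $(\bq,0)$, where $\bq=\bq_{n,\ep}$. Only $S_n\bq\in X_n$ meets the time differential, so this uses just the finite-dimensional It\^o product rule. The field $\bq$ is a gradient and vanishes at $t=0$ and $t=T$. By \eqref{gradient},
\begin{align*}
\int_0^T\!\!\int G_n\dv\bq={}&-\int_0^T\!\!\int\bmm_n\cdot(\partial_t+\bu_n\cdot\nabla)S_n\bq-N_{n,\ep}\\
&+n\int_0^T\!\!\int_{\sW[\eta_n]}(\bw_n-Ev_n)\cdot S_n\bq-\int_0^T\!\!\int_{\sV[\eta_n]}\bS\nabla Ev_n:S_n\nabla\bq .
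\end{align*}
There are countably many of these identities, so we may assume that they all hold at our outcome. We estimate the four terms on the right.

The first is at most $C(\ep^\kappa+\delta_n)$ by \eqref{material}. The second is at most $Z_n^{\varphi,b}\ep^\kappa\le C\ep^\kappa$.

If $\supp\varphi\subset Q^\circ$, then $\bq=0$ on $\sW[\eta_n]$ for small $\ep$ and large $n$. In the third term we may thus replace $S_n\bq$ by $S_n\bq-\bq$. By \eqref{fejer} and \eqref{qbound}, this term is at most $Cn\cdot n^{-1/2}\cdot n^{-1}$, which tends to zero.

The fourth term is always bounded, by \eqref{qbound}. If $\supp\varphi\subset Q^f$, then for small $\ep$ and large $n$ the support of $\bq$ is at a distance greater than some $d>0$ from $\sV[\eta_n]$. In that case the term is at most $C\int_{|y|>d}F_n$, which tends to zero.
\end{proof}

Apply the lemma with $b=\log(1+\cdot)$ and one fixed $\ep$. The functions $J_\ep*\xi_n$ are uniformly bounded, and $\dv\bu_n$ and $\xi_n$ are bounded in $L^2(Q)$. Hence $\iint\varphi\,\rho_n^\gamma\log(1+\rho_n)\le C$. It follows that
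\begin{equation}\label{equi}
\rho_n^\gamma\ \text{ is equi-integrable on compact subsets of }Q^\circ .
\end{equation}

By \eqref{contn} and \eqref{Tk},
\begin{equation}\label{Tkeq}
\partial_tT_k(\rho_n)+\dv\big(T_k(\rho_n)\bu_n\big)=k^{-1}T_k(\rho_n)^2\dv\bu_n .
\end{equation}
Starting from any subsequence, we extract a further one, depending on the outcome, along which for every $k$
\[
T_k(\rho_n)\to\oT\quad\text{in }C_w([0,T];L^2)\text{ and in }C([0,T];H^{-1}).
\]
This is possible by \eqref{Tkeq} and the Arzel\`a--Ascoli theorem. We also arrange that the other weak limits below, denoted by bars, exist. Those involving the pressure are taken in $L^1_{\rm loc}(Q^\circ)$, using \eqref{equi}, and the rest in $L^2(Q)$. We keep this subsequence through Section \ref{sec:strong}. By \eqref{Tk},
\begin{equation}\label{Tkclose}
\sup_{t\le T}\Big(\|\rho_n-T_k(\rho_n)\|_1+\|\rho-T_k(\rho)\|_1+\|\rho-\oT\|_1\Big)\le Ck^{-1/2}.
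\end{equation}

\begin{proposition}\label{prop:osc}
Let $d_k=\lim_n\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(Q)}$. Then
\begin{equation}\label{osc}
d_k^{\gamma+1}\le\nu\iint_Q\big(\overline{T_k\dv\bu}-\oT\dv\bu\big),
\end{equation}
and $\|\oT-T_k(\rho)\|_{L^{\gamma+1}(Q)}\le d_k\le C$ uniformly in $k$.
\end{proposition}

\begin{proof}
Take $b=T_k$ and $\supp\varphi\subset Q^f$ in Lemma \ref{lem:flux}. Since $J_\ep*\xi_n\to J_\ep*(\varphi\oT)$ uniformly,
\[
\Big|\iint\varphi\,\overline{GT_k}-\iint\overline G\;J_\ep*(\varphi\oT)\Big|\le C\ep^\kappa .
\]
Let $\ep\to0$ by dominated convergence, and then vary $\varphi$. We find $\overline{GT_k}=\overline G\,\oT$ almost everywhere in $Q^f$. That is,
\begin{align*}
\nu\big(\overline{T_k\dv\bu}-\oT\dv\bu\big)&=\overline{\rho^\gamma T_k}-\overline{\rho^\gamma}\;\oT\\
&=\operatorname*{w-lim}_n\,(\rho_n^\gamma-\rho^\gamma)\big(T_k(\rho_n)-T_k(\rho)\big)+\big(\overline{\rho^\gamma}-\rho^\gamma\big)\big(T_k(\rho)-\oT\big)\\
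&\ge\operatorname*{w-lim}_n\,|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}.
\end{align*}
Here we used the convexity of $s^\gamma$, the concavity and monotonicity of $T_k$, and the inequalities $|s_1^\gamma-s_2^\gamma|\ge|s_1-s_2|^\gamma\ge|T_k(s_1)-T_k(s_2)|^\gamma$.

On $Q\setminus Q^f$, Proposition \ref{prop:vacuum} gives $T_k(\rho_n)\to0=T_k(\rho)$ strongly, so the first and last expressions both vanish there. Integrating over $Q$ gives \eqref{osc}.

The integral in \eqref{osc} equals $\lim_n\iint_Q(T_k(\rho_n)-T_k(\rho))\dv(\bu_n-\bu)$, which is at most $Cd_k$. Hence $d_k\le C$. The remaining inequality is weak lower semicontinuity of the norm.
\end{proof}

\subsection{Renormalized solutions}\label{sec:renorm}

\begin{proposition}\label{prop:renorm}
Equation \eqref{renorm} holds for every $t\le\tau$. It also holds with $\sB$ in place of the fluid domains.
\end{proposition}

\begin{proof}
The limit of \eqref{Tkeq} is $\partial_t\oT+\dv(\oT\bu)=R_k$, where $R_k=k^{-1}\overline{T_k^2\dv\bu}$.

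First let $b\in C^1([0,\infty))$, with $b'=0$ on $[M_b,\infty)$. Since $\oT$ is bounded, (A3) gives \eqref{renorm} on $\sB$ with $\oT$ in place of $\rho$, and with the extra term $\int_0^t\!\int b'(\oT)R_k\phi$. We have $|T_k(\rho_n)-\oT|\le k$. So on the set $\{\oT\le M_b\}$,
\[
k^{-1}T_k(\rho_n)^2\le2k^{-1}M_b^2+2k^{-1/4}|T_k(\rho_n)-\oT|^{5/4}.
\]
Multiply by $|\dv\bu_n|$ and integrate. Since $5/2<\gamma+1$, the Cauchy--Schwarz inequality and Proposition \ref{prop:osc} give $\|b'(\oT)R_k\|_{L^1(Q)}\le Ck^{-1/4}$. Letting $k\to\infty$ and using \eqref{Tkclose}, we obtain \eqref{renorm} on $\sB$.

For a general $b$, apply this to $b\circ\theta_j$, where $\theta_j(s)=j^{-1}+j\theta(s/j)$. Here $\theta$ is smooth and concave, $\theta(s)=s$ on $[0,1]$, and $\theta$ is constant on $[3,\infty)$. Since $0\le s\theta_j'\le\theta_j$, dominated convergence applies as $j\to\infty$.

It remains to restrict the identity to $\sO_\eta$. If $b(0)=0$, the integrands vanish outside $\sO_\eta$ by Proposition \ref{prop:vacuum}. For $b\equiv1$, note that $(1-j\vartheta)^+$ also satisfies \eqref{transported}, and that it tends to $\one_{\sO_\eta}$ almost everywhere. Multiply that equation by $\phi$, integrate by parts, and let $j\to\infty$.
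\end{proof}

\subsection{Strong convergence of density}\label{sec:strong}

\begin{proposition}\label{prop:strong}
The whole sequence satisfies $\rho_n\to\rho$ in $L^2(0,\tau;L^{6/5})$ and $\rho_n^\gamma\to\rho^\gamma$ in $L^1_{\rm loc}(Q^\circ)$.
\end{proposition}

\begin{proof}
The function $L_k(s)=-s\log(1+k/s)$ is bounded, continuous and convex on $[0,\infty)$, and $sL_k'-L_k=T_k$. Proposition \ref{prop:renorm} with $\phi=1$ gives
\[
\int L_k(\rho(\tau))-\int L_k(\rho_0)=-\iint_QT_k(\rho)\dv\bu .
\]
The same identity holds for $(\rho_n,\bu_n)$. By convexity, $\int L_k(\rho(\tau))\le\liminf_n\int L_k(\rho_n(\tau))$. Hence $\iint_Q\overline{T_k\dv\bu}\le\iint_QT_k(\rho)\dv\bu$, and \eqref{osc} becomes
\[
d_k^{\gamma+1}\le\nu\iint_Q\big(T_k(\rho)-\oT\big)\dv\bu .
\]
As $k\to\infty$, the difference $T_k(\rho)-\oT$ tends to zero in $L^1(Q)$ and stays bounded in $L^{\gamma+1}(Q)$. It therefore tends to zero in $L^2(Q)$, and so $d_k\to0$.

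By \eqref{Tkclose}, $\limsup_n\|\rho_n-\rho\|_{L^1(Q)}\le C(d_k+k^{-1/2})$ for every $k$. Thus $\rho_n\to\rho$ in $L^1(Q)$. We started from an arbitrary subsequence, so this holds for the whole sequence. The two claims follow by interpolation with $L^\infty(0,\tau;L^\gamma)$ and by \eqref{equi}, respectively.
\end{proof}

\subsection{Convergence of the momenta and of the stochastic integrals}

Let $I\subset[0,\tau]$ be a compact interval. Call $\Psi=(\bq,\psi)\in C^1(I;\sH^3)$ \emph{flat} on $I$ if $\bq-E\psi$ is supported in a compact subset of $\{(t,x):t\in I,\ x\in\sO_\eta(t)\}$.

For a flat pair and large $n$, we have $\bq=E\psi$ on $\sV[\eta_n]$. In the penalty term we may then replace $S_n\bq-E\psi$ by $S_n\bq-\bq$. By \eqref{fejer},
\begin{equation}\label{penalty}
\text{the penalty term of $\sA_n(\Psi)$ is $O(n^{-1/2})$ in $L^2(I)$.}
\end{equation}
The other terms of $\sA_n(\Psi)$ are bounded in $L^2(I)$, because $Z_n$ is bounded and $H^3(\sB)\subset C^1(\sB)$.

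\begin{proposition}\label{prop:momentum}
For every $t\le\tau$, the pair $(\bmm_n(t),v_n(t))$ converges weakly in $L^r(\sB)\times L^2(\Gamma)$. The limit is a representative of $(\rho\bu,v)$, and it equals $(\bp_0,v_0)$ at $t=0$. Moreover, $\rho|\bu|^2\in L^\infty(0,\tau;L^1)$, and
\[
\bmm_n\to\rho\bu\quad\text{in }L^2(0,\tau;L^{6/5}),\qquad v_n\to v\quad\text{in }L^2(0,\tau;L^2(\Gamma)).
\]
\end{proposition}

\begin{proof}
Let $(\bq,\psi)$ be independent of time and flat on $I$, with $\psi$ a trigonometric polynomial. By \eqref{momn}, the bound on $\sA_n$ and the uniform convergence of $M_n$, the functions
\[
t\mapsto\int\bmm_n(t)\cdot S_n\bq+\int_\Gamma v_n(t)\psi
\]
are equicontinuous on $I$. They converge weakly in $L^2(I)$, and hence uniformly. Note also that $S_n\bq\to\bq$ uniformly.

Fix $t\le\tau$. First take $\psi=0$ and $\bq\in C_c^\infty(\sO_\eta(t))$, which is a flat pair for times near $t$. Since $\bmm_n(t)$ is bounded in $L^r$, it converges weakly in $L^r(\sO_\eta(t))$. Outside the fluid, Proposition \ref{prop:vacuum} gives
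\[
\int_{\sV[\eta(t)]}|\bmm_n(t)|\le C\Big(\int_{\sV[\eta(t)]}\rho_n(t)\Big)^{1/2}\to0 .
\]
So $\bmm_n(t)$ converges weakly in $L^r(\sB)$. Next take $\bq=E\psi$. The fluid term now converges, so $v_n(t)$ converges weakly too. The value at $t=0$ follows from $\int\bmm_n(0)\cdot S_n\bq=\int\bp_{0,n}\cdot S_n\bq$.

The space $L^r(\sB)^3\times L^2(\Gamma)$ is compactly embedded in $\sH^{-1}$. By dominated convergence, $(\bmm_n,v_n)\to(\rho\bu,v)$ in $L^2(0,\tau;\sH^{-1})$. Interpolation with the bound in $L^2(0,\tau;H^1(\Gamma))$ gives the claim for $v_n$.

Pairing with $\bw_n\rightharpoonup\bu$ gives $\int_I\int\rho|\bu|^2=\lim_n\int_I\int\bmm_n\cdot\bw_n\le C|I|$ for every interval $I$. Thus $\rho|\bu|^2\in L^\infty(0,\tau;L^1)$. Using \eqref{conv} and $|\bu|^2\in L^1(0,\tau;L^3)$, we also get
\[
\iint_Q\rho_n|\bw_n-\bu|^2=\iint_Q\big[\bmm_n\cdot(\bw_n-2\bu)+\rho_n|\bu|^2\big]\to0 .
\]
With Proposition \ref{prop:strong}, this shows that $\bmm_n-\rho\bu=\rho_n(\bw_n-\bu)+(\rho_n-\rho)\bu\to0$ in $L^1(Q)$. Interpolation with $L^\infty(0,\tau;L^r)$ finishes the proof.
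\end{proof}

We now let the outcome vary again. Write $M_n=\int_0^\cdot\Sigma_n\,dW_n$, where $\Sigma_n$ takes values in the space ${\rm HS}$ of Hilbert--Schmidt operators from $\ell^2\times\ell^2$ to $\sH^{-3}$. For $t\le\tau$, let $\Sigma(t)$ be the operator with columns $(f_k(\rho,\rho\bu),0)$ and $(0,g_k(\eta,v))$, $k\ge1$. Put $\Sigma(t)=0$ for $t>\tau$.

\begin{lemma}\label{lem:stoch}
Almost surely, $M(t)=\int_0^t\Sigma\,dW$ for all $t\le\tau$.
\end{lemma}

\begin{proof}
Almost surely, $\Sigma_n$ is bounded in $L^\infty(0,T;{\rm HS})$ by \eqref{noisebound}. It converges to $\Sigma$ in $L^2(0,\tau;{\rm HS})$, by the Lipschitz bounds in \eqref{noise} and Propositions \ref{prop:strong} and \ref{prop:momentum}.

To localize before $\tau$, let
\[
a_n(t)=\min_{[0,t]\times\Gamma}\min\{1+\eta_n-h_-,\ h_+-1-\eta_n\},\qquad\chi_{n,j}=\min\{1,ja_n^+\}.
\]
Define $a$ and $\chi_j$ in the same way from $\eta$. These processes are continuous and adapted. For fixed $j$, we have $\chi_{n,j}\to\chi_j$ uniformly, and $\chi_j=0$ after $\tau$. So $\chi_{n,j}\Sigma_n\to\chi_j\Sigma$ in $L^2(0,T;{\rm HS})$ almost surely. By (A4),
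\[
\int_0^\cdot\chi_{n,j}\Sigma_n\,dW_n\to\int_0^\cdot\chi_j\Sigma\,dW\quad\text{in probability in }L^2(0,T;\sH^{-3}).
\]
Where $a(t)>1/j$, both cutoffs equal $1$ on $[0,t]$ for large $n$. There the two sides equal $M_n(t)$ and $\int_0^t\Sigma\,dW$. Since $a(t)>0$ for $t<\tau$, the claim follows by letting $j\to\infty$ and using continuity in $t$.
\end{proof}

\subsection{Construction of test functions and the limiting weak formulation}\label{sec:test}

\noindent\textbf{Step 1: flat pairs, at a fixed outcome.} We claim that for every pair $\Psi=(\bq,\psi)$ that is flat on $[0,\tau]$, and every $t\le\tau$,
\begin{equation}\label{pathwise}
\Big[\big\langle(\rho\bu,v)-M,\Psi\big\rangle\Big]_0^t=\int_0^t\Big[\big\langle(\rho\bu,v)-M,\partial_t\Psi\big\rangle+\sA(\Psi)\Big].
\end{equation}
We may assume that $\psi\in C^1([0,\tau];Y_j)$ for some $j$. The general case follows by truncating the Fourier series of $\psi$ while keeping $\bq-E\psi$ fixed.

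By \eqref{momn} and the ordinary product rule, \eqref{pathwise} holds at level $n\ge j$, with $(\bmm_n,v_n)-M_n$ paired against $(S_n\bq,\psi)$ and with $\sA_n$ in place of $\sA$. The pairings converge by Propositions \ref{prop:skorohod} and \ref{prop:momentum}. We treat the terms of $\sA_n$ as follows.
\begin{itemize}
\item The convective term converges because $\bmm_n\to\rho\bu$ in $L^2(0,\tau;L^{6/5})$, $\bu_n\rightharpoonup\bu$ in $L^2(0,\tau;L^6)$, and $\nabla S_n\bq\to\nabla\bq$ uniformly.
\item By \eqref{divfree}, $\dv\bq$ vanishes near the walls. So the pressure term converges by Proposition \ref{prop:strong}. Times near $0$ and $\tau$ contribute little, because $\rho_n^\gamma$ is bounded in $L^\infty(0,\tau;L^1)$.
\item In $L^2(Q)$ we have $D_n(\bq,\psi)\to\one_{\sO_\eta}\nabla\bq$ strongly, and $D_n(\bu_n,v_n)\rightharpoonup\nabla\bu-\one_{\sV[\eta]}\nabla Ev$ weakly. So the viscous integral tends to $\int_0^t\!\int_{\sO_\eta}\bS\nabla\bu:\nabla\bq$.
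\item The penalty term vanishes by \eqref{penalty}, and the plate term converges by \eqref{conv}.
\end{itemize}
Since $\rho=0$ outside $\sO_\eta$, this proves \eqref{pathwise}.

\medskip
\noindent\textbf{Step 2: adapted pairs.} Let $(\bq,\psi)$ be as in Definition \ref{def}(7). The field $\bphi=\bq-E\psi$ vanishes on $\partial\sO_\eta(t)$ for $t\le\tau$. Choose a smooth $\Theta:\R\to[0,1]$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[4,\infty)$. For $\delta>0$ and $t\le\tau$, put
\[
\bphi_\delta=\one_{\sO_\eta}\,\Theta\big(|\bphi|^2/\delta^2\big)\,\bphi,\qquad\Psi_\delta=(E\psi+\bphi_\delta,\ \psi).
\]
The cutoff vanishes near $\partial\sO_\eta$. So $\bphi_\delta$ is as smooth as $\bphi$, and $\Psi_\delta$ is flat on $[0,\tau]$.

The process $\Psi_\delta(\cdot\wedge\tau)$ is adapted and has Lipschitz paths in $\sH^3$. Lemma \ref{lem:stoch} and It\^o's product rule give
\[
\langle M(t),\Psi_\delta(t)\rangle-\int_0^t\langle M,\partial_t\Psi_\delta\rangle=\int_0^t\langle\Sigma\,dW,\Psi_\delta\rangle,\qquad t\le\tau .
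\]
Inserting this in \eqref{pathwise} yields \eqref{weak} for the pair $\Psi_\delta$.

\medskip
\noindent\textbf{Step 3: removal of the cutoff.} On $Q^f$ we have
\[
|\bphi_\delta-\bphi|\le2\delta,\qquad|\nabla_{t,x}\bphi_\delta|\le C|\nabla_{t,x}\bphi| .
\]
Also, $\nabla_{t,x}\bphi_\delta\to\nabla_{t,x}\bphi$ almost everywhere in $Q^f$ as $\delta\to0$. This is clear where $\bphi\ne0$, and on $\{\bphi=0\}$ both gradients vanish almost everywhere.

The functions $\rho\bu$, $\rho\bu\otimes\bu$, $\rho^\gamma$ and $\nabla\bu$ are integrable on $Q^f$. By dominated convergence, the Lebesgue integrals in \eqref{weak} converge almost surely, uniformly in $t\le\tau$. The difference of the stochastic integrals has quadratic variation at most $4\delta^2\int_0^\tau\sum_k\|f_k(\rho,\rho\bu)\|_1^2$. It therefore tends to zero in probability, uniformly in $t$. This proves \eqref{weak} for $(\bq,\psi)$.

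\medskip
\noindent\textbf{Conclusion.} Take the stochastic basis of Proposition \ref{prop:skorohod}. Replace $\eta$ by $\eta(\cdot\wedge\tau)$, restrict $\rho$ and $\bu$ to $\sO_\eta$, and set them equal to zero after $\tau$.

Items (1), (4) and (5) of Definition \ref{def} were checked in and after Proposition \ref{prop:skorohod}. By \eqref{conv}, the squared norms of $\eta$ in item (2) are at most $C\lim_nZ_n$, which is integrable by Fatou's lemma. Item (3) follows from \eqref{conv} and Proposition \ref{prop:momentum}. Item (6) is Proposition \ref{prop:renorm}, item (7) has just been proved, and item (8) is Proposition \ref{prop:vacuum}. This proves Theorem \ref{main}. \qed

\section*{Appendix A: Classical results used in the proof}

Besides textbook inequalities, compactness criteria and It\^o calculus, we used the following.

\medskip
\noindent\textbf{(A1) Path-dependent It\^o equations} \cite[Theorem V.11.2]{RW}. Consider a finite-dimensional equation $dX=a(t,X)\,dt+c(t,X)\,d\beta$, where $a$ and $c$ are predictable functionals of the path. Suppose that they are bounded on the zero path, and that
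\[
|a(t,X)-a(t,X')|+|c(t,X)-c(t,X')|\le C\sup_{s\le t}|X(s)-X'(s)| .
\]
Then for each initial value there is a pathwise unique solution, and it is a measurable function of $\beta$.

\medskip
\noindent\textbf{(A2) Kolmogorov's criterion and the Prokhorov--Skorohod theorem} \cite[Chapters 2 and 3]{DZ}. Let $\mathcal K_0\subset\mathcal K_1$ be a compact embedding of separable Hilbert spaces. Let $X_n$ be continuous $\mathcal K_0$-valued processes with bounded deterministic initial values, such that $\bE\|X_n(t)-X_n(s)\|_{\mathcal K_0}^4\le C|t-s|^2$. Then their laws are tight on $C([0,T];\mathcal K_1)$. A tight sequence of laws on a Polish space has a subsequence that is realized by almost surely convergent random variables.

\medskip
\noindent\textbf{(A3) Renormalization of bounded solutions} \cite[Section II]{DL}, \cite[Lemma 2.3]{L1}. Let $\bu\in L^2(0,T;H^1(\sB))$ and $R\in L^1((0,T)\times\sB)$. Let $\sigma\in C_w([0,T];L^2(\sB))$ be a bounded distributional solution of $\partial_t\sigma+\dv(\sigma\bu)=R$. Then for all $b\in C^1(\R)$, all smooth $\phi$ and all $t\le T$,
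\[
\Big[\int b(\sigma)\phi\Big]_0^t=\int_0^t\!\!\int\Big[b(\sigma)(\partial_t\phi+\bu\cdot\nabla\phi)+\big(b(\sigma)-\sigma b'(\sigma)\big)\phi\dv\bu+b'(\sigma)R\phi\Big].
\]
This is obtained by mollifying in space, since the commutator tends to zero in $L^1$.

\medskip
\noindent\textbf{(A4) Convergence of stochastic integrals} \cite[Lemma 2.1]{DGT}. Let $W_n$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration. Let $\Sigma_n$ and $\Sigma$ be predictable for the respective filtrations, with values in the Hilbert--Schmidt operators into a separable Hilbert space $\mathcal K$. Suppose that, in probability, $W_n\to W$ uniformly on $[0,T]$ in each coordinate and $\Sigma_n\to\Sigma$ in $L^2(0,T;{\rm HS})$. Then $\int_0^\cdot\Sigma_n\,dW_n\to\int_0^\cdot\Sigma\,dW$ in probability in $L^2(0,T;\mathcal K)$.

\end{document}
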